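\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\frC}{\mathfrak{C}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frf}{\mathfrak{f}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ctr}{\mathbf{c}}
\newcommand{\uom}{\underline{\omega}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cl}{\mathit{Cl}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
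\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ev}{ev}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{On Shintani invariants of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a totally real field, Yamamoto showed that the derivative of $L(s,\chi)$
at a simple zero $s=0$ comes from canonical multiple sine invariants
at the one real place where $\chi$ is even.
We extend this to zeros of any order.
To each nonempty set $V$ of real places we attach a ray class invariant which
uses only the $V$-coordinates of an arbitrary Shintani domain.
It is independent of all choices (Theorem \ref{thm:independence}) and gives
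the derivative of order $\#V$ (Theorem \ref{thm:real}); the trivial modulus
is allowed if $V$ omits a place.
We then treat number fields of any signature, where the invariant is a sum of
terms each involving one embedding above every split place
(Theorem \ref{thm:factorization}).
This is a case of a formula which applies to all algebraic Hecke characters
at all integers (Theorem \ref{thm:general}).
\end{abstract}

\tableofcontents

\section{Introduction}
Let $F$ be a number field of degree $n$ with $r_1$ real and $r_2$ complex
places, put $d=r_1+r_2$, and let $\Cl_F(\frf)$ be the narrow ray class group
modulo an integral ideal $\frf$. For each real place $j$ choose
$\mu_j\in1+\frf$ negative at $j$ and positive at the other real places.
We say that an infinite place \emph{splits} for a character $\chi$ of
$\Cl_F(\frf)$ if it is complex, or if it is a real place $j$ with
$\chi(\mu_j)=1$. Let $V$ be the set of split places, $r=\#V$, and $b=r-r_2$.

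If $\chi$ is primitive and nontrivial, $L(s,\chi)$ has a zero of order $r$ at
$s=0$. Stark's conjecture compares the leading coefficient $L^*(0,\chi)$
with a determinant of logarithms of units having one column for each place
in $V$. One therefore hopes for an analytic formula in which only the places
in $V$ occur. Since $\log\abs{u}^2=\log u+\log\bar u$, each term should even
involve just one embedding above each of them.

To pass from characters to classes, put $\mu_J=\prod_{j\in J}\mu_j$ and,
for any set $V$ of infinite places containing the complex ones,
\begin{equation}\label{eq:zetaV}
\zeta_V(s,\frC)=\sum_{J\subset\{1,\ldots,r_1\}}
(-1)^{\#(J\setminus V)}\zeta(s,\mu_J\frC).
\end{equation}
Then $\zeta(s,\frC)=2^{-r_1}\sum_V\zeta_V(s,\frC)$, and
$L(s,\chi)=2^{-r_1}\sum_\frC\chi(\frC)\zeta_V(s,\frC)$ when $V$ is the set of
split places of $\chi$.

Yamamoto \cite{Y} realized this hope under three assumptions: $F$ is
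totally real, $r=1$, and $\frf\ne O_F$. He factored Shintani's invariant as
$X(\frC)=X_1(\frC)\cdots X_n(\frC)$, where $X_i(\frC)$ is a product of
multiple sine values at the $i$-th place. He proved that $X_i(\frC)$ does not
depend on the cone decomposition, and that $X_i(\mu_j\frC)$ is $X_i(\frC)$ for
$i=j$ and $X_i(\frC)^{-1}$ otherwise. Our aim is to remove these assumptions.

We first take $F$ totally real. For any Shintani decomposition $\Phi$ and any
$V\ne\emptyset$ we put, in notation explained in Section 3,
\begin{equation}\label{eq:YV}
Y_V(\frC)=\sum_{\sigma\in\Phi}\ \sum_{z_\sigma\in P_\sigma\cap(z+\frb)}
\cL(z_\sigma^V,\sigma^V).
\end{equation}
Here $\cL$ is an $r$-fold integral depending only on the coordinates in $V$,
and $Y_{\{i\}}=-\log X_i$. Theorem \ref{thm:independence} says that
$Y_V(\frC)$ is independent of all choices. Theorem \ref{thm:real} gives the
\emph{limit formula} and the \emph{signature relation}
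\begin{gather}
\zeta_V(s,\frC)=2^{d-r}\,Y_V(\frC)\,s^r+O(s^{r+1}),\label{eq:Main1}\\
Y_V(\mu_j\frC)=\begin{cases}Y_V(\frC)&(j\in V),\\
-Y_V(\frC)&(j\notin V).\end{cases}\label{eq:Main2}
\end{gather}
In particular $L^*(0,\chi)=2^{-b}\sum_\frC\chi(\frC)Y_V(\frC)$ for $\chi$ as
above. With a symmetric treatment of the faces of the cones, this remains true
for $\frf=O_F$ unless $V$ consists of all places. In that case $\zeta_V$
vanishes only to order $n-1$, so \eqref{eq:Main1} cannot hold.

Next, let $F$ be arbitrary and $\frf\ne O_F$. Theorem \ref{thm:factorization}
gives \eqref{eq:Main1} and \eqref{eq:Main2} for every $V$, with
\begin{equation}\label{eq:Main3}
Y_V(\frC)=\sum_\Sigma Y_\Sigma(\frC).
\end{equation}
Here $\Sigma$ runs through the $2^{r_2}$ choices of one embedding above each
place in $V$. The term $Y_\Sigma(\frC)$ is a finite linear combination, with
cyclotomic coefficients, of values of a function $\cM$ at rational numbers and
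$\Sigma$-conjugates of elements of $F$. This function has one integration for
each split real place and one summation for each complex place.

We deduce this from our most general result, Theorem \ref{thm:general}.
It expresses the leading coefficient of the $L$-function of \emph{any
algebraic Hecke character at any integer} by $\cM$ and its derivatives. The only
exceptions are the two coefficients given by the class number formula
(Corollary \ref{cor:Hecke}). The embeddings outside $\Sigma$ then enter only
through algebraic coefficients.

\bigskip
The invariant $X(\frC)$ was introduced by Shintani \cite{Sh77} for real
quadratic fields. Yoshida \cite{Yo} and Kashio \cite{K} studied the analogous
factorization of $\zeta'(0,\frC)$. For higher derivatives, the closest work is
that of Hirose \cite{H}. For totally real $F$, he writes $L(s,\chi)$, multiplied
by factors at two auxiliary primes, as the diagonal of an entire function of
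$n$ variables which vanishes on $s_v=0$ for $v\in V$. This already implies a
regularized formula for $L^*(0,\chi)$ in terms of the places in $V$.
Section 3 uses his idea of integrating one generating function over all
orthants. What is new there is that \eqref{eq:YV} needs no auxiliary prime and
no regularity condition on the cones, so that it contains Yamamoto's theorems.

For complex cubic fields and $r=1$ there are formulas of Ren and Sczech
\cite{RS} and of Bergeron, Charollois and Garc\'{\i}a \cite{BCG}. Morain
\cite{M} conjectures an extension of the latter to fields with one complex
place. For CM fields there are the limit formulas of Konno \cite{Ko} and Asai
\cite{A}. Bekki \cite{B} treats zeta values of general fields at positive
integers, using all embeddings, and Kings and Sprang \cite{KS} treat critical
values of algebraic Hecke characters. Our method belongs to the theory of
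Eisenstein cocycles begun by Sczech \cite{Sc}. The passage from an equivariant
form to a cocycle is modelled on \cite{KS,SV}, and smoothing by a prime is
due to Cassou-Nogu\`es \cite{CN}. The main difficulty arises when split real
places and complex places are both present. The contours then meet the poles
and come arbitrarily close to being pinched. Section 4 deals with this.

We do not prove that $X_i(\frC)$ is algebraic; for real quadratic fields this
is a recent theorem of Radchenko and Wheeler \cite{RW}. Also, when $r_2>0$ the
formula uses an auxiliary prime, and we show that the sum \eqref{eq:Main3},
not each term, is independent of the choices.

\subsection{Notation}
We write $\ee(x)=\exp(2\pi ix)$. The infinite places are numbered
$1,\ldots,d$, the real ones first. We identify $F_\C=F\otimes\C$ with $\C^n$,
with coordinates $t^{(\iota)}$ indexed by the embeddings $\iota$ of $F$, and put
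$F_\R=F\otimes\R$. The pairing $\pair{x,t}=\sum_\iota x^{(\iota)}t^{(\iota)}$
extends the trace form; the same symbol is used on $\C^r$.
For a fractional ideal $\frb$, $\frb^*$ is the dual lattice and
$\vol(\frb)=N(\frb)\abs{\mathrm{disc}\,F}^{1/2}$.
The group of totally positive units in $1+\frf$ is $E_\frf$.

The set of real places in $V$ is $V_0$, and that of the other real places is
$V^c$. For a set $J$ of real places,
$\sign_J(x)=\prod_{j\in J}\sign x^{(j)}$. A superscript such as $x^V$ or
$x^\Sigma$ denotes projection to the indicated coordinates.
A \emph{cone} is a relatively open simplicial cone generated by elements of
$F$. The letters $C$ and $\gamma$ denote positive constants which may change
from line to line.

\section{Higher sine integrals}
We introduce the two special functions used in this paper.

\subsection{The real case}
\begin{lem}\label{lem:conv}
If $\omega\in(\R^\times)^r$ and $0<s<1/r$, then
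\[\int_{\R^r}e^{-\abs{\pair{\omega,t}}}\abs{t_1\cdots t_r}^{s-1}dt<\infty.\]
\end{lem}
\begin{proof}
This is clear for $r=1$, and on the unit cube. Where
$\abs{t_h}=\max_v\abs{t_v}\geq1$, we have
$\abs{t_h}^{s-1}\leq\prod_{v\ne h}\max(1,\abs{t_v})^{(s-1)/(r-1)}$.
Use this bound and integrate over $t_h$ first. Each remaining variable has the
exponent $s-1>-1$ at $0$ and $(s-1)r/(r-1)<-1$ at infinity.
\end{proof}

Let $\uom=(\omega_1,\ldots,\omega_m)$ be vectors in $(\R^\times)^r$, and let
$z=\sum x_j\omega_j$ with all $x_j\in[0,1]$ and at least one $x_j\in(0,1)$.
Choose $\delta\in\R_{>0}^r$ such that
\begin{equation}\label{eq:delta}
\sum_{v\geq2}\abs{\omega_j^{(v)}}\delta_v<\abs{\omega_j^{(1)}}\delta_1<\pi
\qquad(1\leq j\leq m),
\end{equation}
and define
\begin{equation}\label{eq:L}
\cL(z,\uom)=\frac1{2^r}\sum_{\eta\in\{\pm1\}^r}\int_{\R^r+i\eta\delta}
\frac{G(t)\,dt}{t_1\cdots t_r},\qquad
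G(t)=\frac{e^{-\pair{z,t}}}{\prod_j(1-e^{-\pair{\omega_j,t}})}.
\end{equation}

\begin{prop}\label{prop:L}
The integrals converge absolutely and are independent of $\delta$. We have
$\cL(\alpha z,\alpha\uom)=\cL(z,\uom)$ for $\alpha\in\R_{>0}^r$. If $r=1$ and
all $\omega_j>0$, then $\exp(-\cL(z,\uom))$ is the multiple sine function.
\end{prop}
\begin{proof}
On each contour $\im\pair{\omega_j,t}$ is a constant outside $2\pi\Z$. Hence
$e^{-x_j\pair{\omega_j,t}}/(1-e^{-\pair{\omega_j,t}})$ is bounded, and it is
$O(e^{-\gamma\abs{\pair{\omega_j,\re t}}})$ if $0<x_j<1$.
Lemma \ref{lem:conv} gives convergence. The set \eqref{eq:delta} is open and
convex, so Cauchy's theorem, applied to one variable at a time, gives
independence of $\delta$. Homogeneity follows by a change of variables.

For $r=1$ and positive $\omega_j$, the Mellin transform of $G(t)-G(-t)$ is
$-\Gamma(s)\xi_m(s)$, where
$\xi_m(s)=-\zeta_m(s,z,\uom)+(-1)^m\zeta_m(s,\sum\omega_j-z,\uom)$ and
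$\zeta_m$ is Barnes' zeta function. Its value at $s=0$ is the finite part of
$\int_\R G(t)\,dt/t$, which is \eqref{eq:L}. Thus $\cL=-\xi_m'(0)$, and
$\exp\xi_m'(0)$ is the multiple sine function by definition.
\end{proof}

\subsection{The mixed case}\label{subsec:M}
Let $\omega_1,\ldots,\omega_n$ span $\R^b\times\C^{r_2}$ over $\R$, and recall
that $n=d+r_2$. Let $x,y\in\R^n$ with $0<x_j<1$ for $j\leq d$. Let
$p_1,\ldots,p_r$ be integers $\leq1$ with $p_1=\cdots=p_b=1$. Put
\[\Delta^*=\det\bigl(\omega_{d+j}^{(b+l)}\bigr)_{1\leq j,l\leq r_2},\qquad
u_j=\pair{\omega_j,t}-y_j\quad\bigl(t\in(i\R)^b\times\C^{r_2}\bigr).\]
If $\Delta^*\ne0$, then for $m\in\Z^{r_2}$ the equations $u_{d+j}=m_j$ define a
real affine space $\Gamma_m$ with coordinates $t_1,\ldots,t_b\in i\R$, each
oriented upwards.

Fix a smooth function $\Upsilon$ equal to $0$ on $[0,1/2]$ and to $1$ on
$[1,\infty)$. For $\lambda>0$ write
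$[w]_\lambda^{-l}=\Upsilon(\abs{w}/\lambda)w^{-l}$, and put
\begin{equation}\label{eq:M}
\cM_{p,\lambda}(x,y,\uom)=\frac1{\Delta^*}\sum_{m\in\Z^{r_2}}\int_{\Gamma_m}
\ee\Bigl(\sum_{j=1}^nx_ju_j\Bigr)\prod_{j=1}^d[1-\ee(u_j)]_\lambda^{-1}
\prod_{l=1}^r[t_l]_\lambda^{-p_l}\,dt_1\cdots dt_b.
\end{equation}
We set $\cM_{p,\lambda}=0$ if $\Delta^*=0$. The spanning hypothesis gives
$\max_{j\leq d}\abs{\im u_j}\geq\gamma\abs{t}$ on every $\Gamma_m$.
So the integrand decays exponentially, and \eqref{eq:M} is smooth in $y$.
For a differential operator $\cD$ in $y$ with constant coefficients, we
define the principal value
\[\cD\cM_p(x,y,\uom)=\lim_{\lambda\to0}\cD\cM_{p,\lambda}(x,y,\uom).\]
We omit $p$ if all $p_l=1$. The existence of the limit at the points we need is
part of Theorem \ref{thm:general}.

\begin{rem}
For $b=1$, $r_2=0$, this is a twisted form of the integral for the logarithm of
the multiple sine function. For $b=0$, $r_2=1$, it is a twisted form of the
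series for the logarithm of the multiple elliptic gamma function. The first
mixed case is that of an even character of a complex cubic field, where
$L''(0,\chi)$ is expressed by the values
\[\cM=\sum_{m\in\Z}\mathrm{p.v.}\!\int_{i\R}
\frac{\ee(x_1u_1+x_2u_2+x_3m)}{(1-\ee(u_1))(1-\ee(u_2))}\,
\frac{dt_1}{t_1\,(m+y_3-\omega_3^{(1)}t_1)}.\]
\end{rem}

\section{The invariants of a totally real field}

\subsection{Zeta functions of cosets}\label{subsec:cosets}
In this subsection $F$ is arbitrary. Let $\frb$ be a fractional ideal,
$z\in\frf^{-1}\frb$, and $\cZ=z+\frb$. This coset is stable under $E_\frf$,
and we put
\[Z_V(s,\cZ)=\sum_{\beta\in(\cZ\setminus\{0\})/E_\frf}
\sign_{V^c}(\beta)\abs{N\beta}^{-s}.\]
If $\fra_0\in\frC$ is integral, $z$ is totally positive and
$\frb=z\fra_0^{-1}\frf$, we say that $\cZ$ \emph{represents} $\frC$. The
integral ideals in $\mu_J\frC$ are then the $\beta z^{-1}\fra_0$, where
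$0\ne\beta\in\cZ$ is negative exactly at $J$. Therefore
\begin{equation}\label{eq:coset}
\zeta_V(s,\frC)=N(\frb^{-1}\frf)^{-s}Z_V(s,\cZ).
\end{equation}
Two cosets representing $\frC$ differ by a totally positive factor, and they
contain $0$ only if $\frf=O_F$.

An \emph{auxiliary prime} is a totally positive $\varpi\in1+\frf$ whose norm
$q$ is a prime number. The principal ray class contains infinitely many primes
of degree one, so $q$ can be taken arbitrarily large. Note that
$\varpi\cZ\subset\cZ$.

\subsection{The invariance of $Y_V(\frC)$}
For the rest of this section, $F$ is totally real, $n\geq2$, and
$V\ne\emptyset$. A \emph{Shintani domain} is a fundamental domain
$D=\coprod_{\sigma\in\Phi}\sigma$ for $E_\frf$ on $\R^n_{>0}$, where $\Phi$ is a
finite set of cones with totally positive generators. Such domains exist
\cite[Proposition 4]{Sh76}.

For a cone $\sigma$ choose generators $\omega_j\in\frb$. Let $\sigma^V$ be the
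tuple of the $\omega_j^V$, and put $P_\sigma=\sum_j(0,1]\omega_j$ and
\[G(\sigma,\cZ)(t)=\sum_{z_\sigma\in P_\sigma\cap\cZ}
\frac{e^{-\pair{z_\sigma,t}}}{\prod_j(1-e^{-\pair{\omega_j,t}})}
\qquad(t\in\C^n).\]
Let $\cK$ be the $\Q$-span of the characteristic functions $1_\sigma$ of all
cones, and $\cK_0=\sum_{\varepsilon\in E_\frf}(\varepsilon-1)\cK$. Both are
stable under $F^\times$. For $\phi\in\cK$, the formal series
$\sum_{\beta\in\cZ}\phi(\beta)e^{-\pair{\beta,t}}$ becomes a finite sum after
multiplication by suitable factors $1-e^{-\pair{\omega,t}}$. Dividing by these
factors again defines a meromorphic function $G(\phi,\cZ)$, linear in $\phi$,
with $G(1_\sigma,\cZ)=G(\sigma,\cZ)$.

Suppose that $0\notin\cZ$. Let $Y_V(\phi,\cZ)$ be the result of putting
$t^{(j)}=0$ for $j\notin V$ in $G(\phi,\cZ)$ and integrating as in
\eqref{eq:L}. No $z_\sigma$ is a vertex of $P_\sigma$, so
Proposition \ref{prop:L} applies. It shows that $Y_V$ is linear in $\phi$, and
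\begin{equation}\label{eq:hom}
Y_V(\alpha\phi,\alpha\cZ)=Y_V(\phi,\cZ)
\qquad\text{if $\alpha\in F^\times$ is positive at all places in $V$.}
\end{equation}
In particular $Y_V(\cdot,\cZ)$ vanishes on $\cK_0$. If $\cZ$ represents
$\frC$, the sum \eqref{eq:YV} is $Y_V(1_D,\cZ)$.

\begin{thm}\label{thm:independence}
Let $\frf\ne O_F$. The sum \eqref{eq:YV} does not depend on $\fra_0$, $z$,
$\Phi$ or the generators of the cones.
\end{thm}
\begin{proof}
Two Shintani domains satisfy $D=\coprod_\varepsilon(D\cap\varepsilon D')$ and
$D'=\coprod_\varepsilon\varepsilon^{-1}(D\cap\varepsilon D')$. Only finitely
many pieces are nonempty, and each is a finite disjoint union of cones. Thus
$1_D-1_{D'}\in\cK_0$. For totally positive $\alpha$, the set $\alpha^{-1}D$ is
again a Shintani domain, so \eqref{eq:hom} gives
$Y_V(1_D,\alpha\cZ)=Y_V(1_D,\cZ)$.
\end{proof}

We also need to compare different orthants. The next lemma goes back to the
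prism decomposition in \cite[\S5]{Y}.

\begin{lem}\label{lem:orthant}
For $\alpha\in F^\times$, we have
$1_{\alpha D}\equiv\sign(N\alpha)1_D\pmod{\cK_0}$.
\end{lem}
\begin{proof}
Let $E_+$ be the group of all totally positive units. By \cite[Lemma 3]{K}, for
each $j$ there are a Shintani domain $D_j$ for $E_+$ and an element
$\alpha_j\in F$, negative exactly at $j$, such that
$1_{D_j}+1_{\alpha_jD_j}\in\sum_{\varepsilon\in E_+}(\varepsilon-1)\cK$.
Apply the sum of a set of representatives of $E_+/E_\frf$. This turns $D_j$
into a Shintani domain for $E_\frf$ and maps the right hand side into $\cK_0$.
All Shintani domains are congruent modulo $\cK_0$, so the lemma holds for
$\alpha_j$ and for totally positive $\alpha$. These generate $F^\times$.
\end{proof}

\subsection{The limit formula}
\begin{prop}\label{prop:limit}
If $\cZ$ is a coset as in \ref{subsec:cosets} and $0\notin\cZ$, then
\[\lim_{s\to0}s^{-r}Z_V(s,\cZ)=2^{n-r}Y_V(1_D,\cZ).\]
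\end{prop}
\begin{proof}
Write out the congruences of Lemma \ref{lem:orthant} for all $\alpha=\mu_J$.
They involve finitely many cones. Take an auxiliary prime $\varpi$ such that no
chosen generator of these cones lies in $\varpi\frb$, and put
$G_\varpi(\phi)=qG(\phi,\varpi\cZ)-G(\phi,\cZ)$. For these cones and their
translates by units,
\[G_\varpi(1_\sigma)(t)=\sum_{\psi\ne1}\ \sum_{z_\sigma\in P_\sigma\cap\cZ}
\frac{\psi(z_\sigma-\varpi z)e^{-\pair{z_\sigma,t}}}
{\prod_j\bigl(1-\psi(\omega_j)e^{-\pair{\omega_j,t}}\bigr)},\]
where $\psi$ runs through the nontrivial characters of $\frb/\varpi\frb$.
All $\psi(\omega_j)$ differ from $1$. So this function is holomorphic for small
$\abs{\im t}$, and is bounded there by
$C\sum_je^{-\gamma\abs{\pair{\omega_j,\re t}}}$.

Let $0<s<1/n$. By Lemma \ref{lem:conv}, the integral of
$G_\varpi(1_\sigma)\abs{Nt}^{s-1}$ over any orthant converges absolutely.
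It is unchanged when $\sigma$ is multiplied by an element of $E_\frf$. On the
orthant containing $\mu_J$ we may therefore replace $1_D$ by
$(-1)^{\#J}1_{\mu_JD}$. There $G_\varpi(1_{\mu_JD})$ decays exponentially, so
its integral is holomorphic for $\re s>0$. For $\re s>1$ it can be computed
term by term. Summing over the orthants, we obtain
\begin{equation}\label{eq:Mellin}
\int_{\R^n}G_\varpi(1_D)(t)\sign_V(t)\abs{Nt}^{s-1}dt
=\Gamma(s)^n(q^{1-s}-1)Z_V(s,\cZ).
\end{equation}

In each variable put
$I_\pm(g)=e^{\mp\pi is/2}\int_{\R\pm i\delta_v}g(t)t^{s-1}dt$, with the
principal branch and small $\delta_v>0$. Moving the lines to the real axis gives
\[\int_\R g(t)\sign(t)\abs{t}^{s-1}dt=\frac{I_+(g)+I_-(g)}{2\cos(\pi s/2)},\qquad
\int_\R g(t)\abs{t}^{s-1}dt=\frac{I_-(g)-I_+(g)}{2i\sin(\pi s/2)}.\]
On the shifted contours, Lemma \ref{lem:conv} and dominated convergence let us
pass to $s=0$, where $I_-(g)-I_+(g)=2\pi i\,g(0)$. Hence $s^{n-r}$ times the left
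hand side of \eqref{eq:Mellin} tends to
\[2^{n-r}\bigl(qY_V(1_D,\varpi\cZ)-Y_V(1_D,\cZ)\bigr)
=2^{n-r}(q-1)Y_V(1_D,\cZ).\]
The last equality comes from the proof of Theorem \ref{thm:independence}.
Now cancel $q-1$.
\end{proof}

\subsection{The trivial modulus}
Suppose that there is a place $h\notin V$, and let $e_h$ be the $h$-th unit
vector. Averaging the upper and lower closures of \cite[\S4]{Y}, put
\[\phi^\sharp(x)=\tfrac12\lim_{\lambda\to+0}
\bigl(\phi(x+\lambda e_h)+\phi(x-\lambda e_h)\bigr)\qquad(\phi\in\cK).\]
This operation is linear and commutes with $F^\times$. No proper rational
subspace contains $e_h$, because $\pair{\beta,e_h}\ne0$ for
$\beta\in F^\times$. So $1_\sigma^\sharp=0$ if $\dim\sigma<n$. If
$\dim\sigma=n$, then $G(1_\sigma^\sharp,\cZ)$ is the mean of the two sums
obtained on replacing $P_\sigma$ by
\[P_\sigma^\pm=\{x\mid x\pm\lambda e_h
\text{ is interior to $P_\sigma$ for all small }\lambda>0\}.\]
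Since $(x\pm\lambda e_h)^V=x^V$, Proposition \ref{prop:L} applies to every
point of $P_\sigma^\pm$. Thus $Y_V(\phi^\sharp,\cZ)$ is defined, and satisfies
\eqref{eq:hom}, even if $0\in\cZ$. For $\frf=O_F$ we replace \eqref{eq:YV} by
\[Y_V(\frC)=Y_V(1_D^\sharp,\frb)=\frac12\sum_\pm
\sum_{\substack{\sigma\in\Phi\\ \dim\sigma=n}}\
\sum_{z_\sigma\in P_\sigma^\pm\cap\frb}\cL(z_\sigma^V,\sigma^V).\]

\begin{thm}\label{thm:real}
Let $F$ be totally real of degree $n\geq2$ and $V\ne\emptyset$. If $\frf=O_F$,
assume $\#V<n$. Then \eqref{eq:Main1} and \eqref{eq:Main2} hold. In particular,
$Y_V(\frC)$ depends only on $V$ and $\frC$.
\end{thm}
\begin{proof}
By \eqref{eq:zetaV}, the relation \eqref{eq:Main2} follows from
\eqref{eq:Main1}. For $\frf\ne O_F$, the latter follows from
Proposition \ref{prop:limit} and \eqref{eq:coset}.

Let $\frf=O_F$, and write $Y(\frb)=Y_V(1_D^\sharp,\frb)$. We claim that
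\begin{equation}\label{eq:diff}
\lim_{s\to0}s^{-r}\bigl(Z_V(s,\frb)-Z_V(s,\frb')\bigr)
=2^{n-r}\bigl(Y(\frb)-Y(\frb')\bigr)
\end{equation}
for any two fractional ideals. We may assume $\frb'\subset\frb$. Passing to the
unit group $E_{\frb'\frb^{-1}}$ and a Shintani domain for it multiplies both
sides by the same index. The function $1_D^\sharp$ is the mean of the
characteristic functions of two Shintani domains, as one sees by taking
one-sided limits in the locally finite sum
$\sum_\varepsilon1_{\varepsilon D}=1$. Hence
$1_D^\sharp\equiv1_D\pmod{\cK_0}$. Now \eqref{eq:diff} is the sum of
Proposition \ref{prop:limit} over the nonzero cosets of $\frb'$ in $\frb$.

Take $\frb'=\mu_h\frb$. Then $Z_V(s,\frb')=-\abs{N\mu_h}^{-s}Z_V(s,\frb)$.
Also $Y(\frb')=-Y(\frb)$, by \eqref{eq:hom} and Lemma \ref{lem:orthant}.
Thus \eqref{eq:diff} gives \eqref{eq:Main1}.
\end{proof}

\begin{rem}
Put $\mu=\mu_1\cdots\mu_n$. By \eqref{eq:zetaV}, Shintani's invariant satisfies
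\[\log X(\frC):=-\zeta'(0,\frC)+(-1)^n\zeta'(0,\mu\frC)
=-2^{1-n}\sum_{\#V\text{ odd}}\zeta_V'(0,\frC).\]
The terms with $\#V\geq3$ vanish, since $\zeta_V$ has order at least
$\min(\#V,n-1)$. Hence $\log X(\frC)=-\sum_iY_{\{i\}}(\frC)$. This recovers the
three main theorems of \cite{Y} and extends them to $\frf=O_F$.
\end{rem}

\section{Convolutions along linear subspaces}
From now on $F$ is arbitrary. This section contains the two estimates which
control the principal values in \ref{subsec:M}.

\subsection{Smoothness of a convolution}
Let $L_1,\ldots,L_N$ be real subspaces of $F_\C$ and $1\leq m\leq N$. Assume
that the sum $L=L_{m+1}+\cdots+L_N$ is direct. For each $j$, let $T_j$ be a
distribution on $L_j$ with the following properties.
\begin{itemize}
\item[(a)] $\abs{T_j(\phi)}\leq C\lVert\phi\rVert_{C^1}$ for test functions
supported in the unit ball.
\item[(b)] $T_j$ is smooth outside $0$, and each derivative is bounded by
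$C(\abs{x}+\abs{x}^{-1})^C$, where $C$ may depend on the derivative.
For $j\leq m$, the bound holds with an additional factor $e^{-\gamma\abs{x}}$.
\end{itemize}
Push the $T_j$ forward to $F_\C$ and form $U=T_1*\cdots*T_N$. This is defined
because the first $m$ factors decay exponentially and the others form a tempered
tensor product. Let $\cB$ be the union of those sums $\sum_{j\in J}L_j$ which are
different from $F_\C$, and put $\varrho(t)=\min(1,\dist(t,\cB))$.

\begin{lem}\label{lem:smooth}
The distribution $U$ is smooth outside $\cB$, and every derivative satisfies
\begin{equation}\label{eq:bound}
\abs{\partial^\alpha U(t)}\leq
C\Bigl(\frac{1+\abs{t}}{\varrho(t)}\Bigr)^Ce^{-\gamma\dist(t,L)}.
\end{equation}
Suppose that $T_{j,\lambda}$ satisfies \textup{(a)} and \textup{(b)} uniformly
in $\lambda$, equals $T_j$ for $\abs{x}>C\lambda$, and tends to $T_j$ as
$\lambda\to0$. Then the corresponding convolutions $U_\lambda$ satisfy
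\eqref{eq:bound} uniformly, and
$\partial^\alpha U_\lambda(t)\to\partial^\alpha U(t)$ for $t\notin\cB$.
\end{lem}
\begin{proof}
Fix $t\notin\cB$ and put $R=\varrho(t)/2N$. Using a bump function at scale $R$,
write $T_j=T_j'+T_j''$, where $T_j'$ is supported in $\abs{x}\leq R$ and $T_j''$
vanishes for $\abs{x}\leq R/2$. Then
\[U=\sum_{J\subset\{1,\ldots,N\}}T'_{J^c}*T''_J,\]
where a subscript set indicates convolution over that set. If
$\sum_{j\in J}L_j\ne F_\C$, the $J$-th term is supported within distance $NR$
of $\cB$, so it vanishes near $t$.

Otherwise $T''_J$ is the push-forward of a smooth density under the surjection
$\bigoplus_{j\in J}L_j\to F_\C$. Its derivatives at $t'$ are integrals of
derivatives of this density over the fibre $\sum x_j=t'$. Since the sum $L$ is
direct, the fibre projects injectively to the variables
$x'=(x_j)_{j\in J,\,j\leq m}$. On it all $\abs{x_j}$ are
$O(\abs{t'}+\abs{x'})$, and $\abs{x'}\geq\gamma\dist(t',L)$. By (b), each
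derivative of $T''_J$ is therefore at most
$CR^{-C}(1+\abs{t'})^Ce^{-\gamma\dist(t',L)}$. By (a), convolution with
$T'_{J^c}$ costs at most $N$ more derivatives and a factor $CR^{-N}$.
This proves \eqref{eq:bound}, with constants depending only on the subspaces
and on those in (a) and (b).

For fixed $t$ and small $\lambda$ we have $T''_{j,\lambda}=T_j''$, while
$T'_{j,\lambda}\to T'_j$ with supports in a fixed compact set. The last
assertion follows.
\end{proof}

\subsection{The choice of the auxiliary prime}
For a fractional ideal $\frb$ and an auxiliary prime $\varpi$, put
\[\Lambda=\varpi^{-1}\frb^*\setminus\frb^*.\]

\begin{lem}\label{lem:Liouville}
Let $W=W_1+i\R^J\ne F_\C$, where $W_1$ is a complex subspace spanned by vectors
with algebraic coordinates and $J$ is a set of real places. If $q$ is large
enough, then $\dist(\nu,W)\geq\gamma\abs{\nu}^{-C}$ for all $\nu\in\Lambda$.
\end{lem}
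\begin{proof}
If $W$ contained $F_\R$, it would contain $\R^J$. It would then be the complex
subspace $W_1+\C^J$, and hence all of $F_\C$. So $F_\R\not\subset W$, and there is
a real linear form $\ell$ with algebraic coefficients which vanishes on $W$ but
not on $F$. Choose $0\ne\beta\in\frb$ orthogonal to $F\cap\ker\ell$.

For large $q$ we have $\beta\notin\varpi\frb$. The trace pairing between
$\frb/\varpi\frb$ and $\varpi^{-1}\frb^*/\frb^*$ is perfect, and these groups
have prime order. Hence $\pair{\beta,\nu}\notin\Z$, and so $\ell(\nu)\ne0$, for
all $\nu\in\Lambda$. The numbers $\ell(\nu)$ lie in a fixed number field, have
bounded denominators, and have all conjugates $O(\abs{\nu})$. Taking norms
gives $\abs{\ell(\nu)}\geq\gamma\abs{\nu}^{-C}$.
\end{proof}

\section{The limit formula for general number fields}

\subsection{The statement}\label{subsec:statement}
Fix $V$, and integers $p_\iota$ such that $w=p_\iota+p_{\bar\iota}$ is positive
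and independent of the embedding $\iota$. Consider the character
\begin{equation}\label{eq:k}
k(\nu)=\sign_{V_0}(\nu)\prod_\iota(\nu^{(\iota)})^{-p_\iota}
\end{equation}
of $F_\R^\times$. We assume that $k$ is trivial on a subgroup $E\subset E_\frf$
of finite index, which we take torsion-free. For a fractional ideal $\frb$ and
$z\in\frf^{-1}\frb\setminus\frb$, we shall evaluate at $s=0$ the
continuation of
\[\xi(s)=\sum_{\nu\in(\frb^*\setminus\{0\})/E}
\ee(\pair{z,\nu})\,k(\nu)\abs{N\nu}^{-s}.\]

The set $A=\{a\in\frb^*\mid\pair{z,a}\notin\Z\}$ is nonempty and stable under
$E$. Put $\Log a=(\log\abs{a^{(v)}})_v\in\R^d$ and $\one=(1,\ldots,1)$. Let
$[a_1,\ldots,a_m]$ be the affine simplex with vertices $\Log a_j$. We orient the
torus $\R^d/(\R\one+\Log E)$ so that $\one$ followed by a positive frame is
positive in $\R^d$.

\begin{defn}
A \emph{fundamental cycle} is a finite integral combination
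$\Psi=\sum_an_a\,(a_1,\ldots,a_d)$ of $d$-tuples in $A$, whose boundary vanishes
modulo the diagonal action of $E$, and such that $\sum_an_a[a_1,\ldots,a_d]$
represents the fundamental class of this torus. For $d=1$ we only require
$\sum_an_a=1$.
\end{defn}

An example is given by the standard triangulation of a cube, as in \cite{Co}.
Take $a_0\in A$ and a positively oriented basis
$\varepsilon_1,\ldots,\varepsilon_{d-1}$ of $E$, and put
\[\Psi=\sum_{g\in S_{d-1}}\sign(g)\,
(a_0,\ a_0\varepsilon_{g(1)},\ \ldots,\
a_0\varepsilon_{g(1)}\cdots\varepsilon_{g(d-1)}).\]

Let $\Sigma$ run through the choices of one embedding above each place in $V$
such that $p_\iota\geq1$ for all $\iota\notin\Sigma$. Let $\Sigma'$ be the list of
$d$ embeddings formed by the real ones and the complex ones outside $\Sigma$.
All lists are ordered by place. Put $p_\iota^\circ=\min(p_\iota,1)$ and
$p(\Sigma)=(p_\iota^\circ)_{\iota\in\Sigma}$.

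Complete each linearly independent tuple $a$ in $\Psi$ to a basis
$a_1,\ldots,a_n$ of $F$ contained in $\frb^*$. Let $M_a=\sum_j\Z a_j$, and let
$\uom=(\omega_1,\ldots,\omega_n)$ be the dual basis. Let $\det_\Sigma(a)$ be the
determinant of $(a_j^{(\iota)})$, with rows indexed first by $\Sigma'$ and then by
the complex embeddings in $\Sigma$. Let $x_j\in[0,1)$ be congruent to
$\pair{z,a_j}$ modulo $\Z$. Finally put
\begin{gather*}
y(\nu)=(\pair{\omega_j,\nu})_j,\qquad\varphi(\nu)=\ee(\pair{\varpi z,\nu}),\\
D_\iota=\sum_{j=1}^n\omega_j^{(\iota)}\frac{\partial}{\partial y_j},\qquad
\cD=\prod_{p_\iota>1}\frac{(-D_\iota)^{p_\iota-1}}{(p_\iota-1)!}.
\end{gather*}

\begin{thm}\label{thm:general}
Let $\Psi$ be any fundamental cycle. For every auxiliary prime $\varpi$ of
sufficiently large norm, the principal values below exist, and
\[\xi(0)=\frac{2^b(2\pi i)^{d-b}}{k(\varpi)^{-1}-1}
\sum_\Sigma\sum_a\frac{n_a}{\det_\Sigma(a)}\sum_{\nu\in\Lambda/M_a}
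\varphi(\nu)\,\cD\cM_{p(\Sigma)}\bigl(x,y(\nu),\uom^\Sigma\bigr).\]
Here $a$ runs through the linearly independent tuples in $\Psi$.
\end{thm}

All three sums are finite, and $\abs{k(\varpi)}=q^{-w/2}\ne1$. For the proof we
note that
\begin{equation}\label{eq:smoothed}
\xi_\varpi(s):=\sum_{\nu\in\Lambda/E}\varphi(\nu)k(\nu)\abs{N\nu}^{-s}
=\bigl(k(\varpi)^{-1}q^s-1\bigr)\xi(s).
\end{equation}
We will write $\xi_\varpi(0)$ as an integral over $\R^d/\Log E$, and move it to
one end of this cylinder by Stokes' theorem.

\subsection{The local kernels}
Writing a point of $F_\R$ as $\sum y_ja_j$, we regard $D_\iota$ as the constant
vector field
$\partial/\partial t^{(\iota)}+\partial/\partial\overline{t^{(\bar\iota)}}$
on $F_\C$. It does not depend on the basis. On $F_v\otimes_\R\C$ consider the
locally integrable function
\[k_v^\circ(t)=\begin{cases}1/t&(v\in V^c),\\
\sign(\re t)/t&(v\in V_0),\\
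\prod_{\iota\mid v}(t^{(\iota)})^{-p_\iota^\circ}&(v\text{ complex}).
\end{cases}\]
It is holomorphic outside a set $S_v$, which is respectively $\{0\}$, $i\R$, or
the union of the lines $t^{(\iota)}=0$ with $p_\iota\geq1$. Let $k_v$ be the
distribution obtained by applying to $k_v^\circ$ the factors of $\cD$ above $v$.
It restricts on $F_v^\times$ to the $v$-component of $k$, and
$k_v(\alpha t)=k_v(\alpha)k_v(t)$ for $\alpha\in F_v^\times$.

For $\iota\in\Sigma$, let $L_\iota$ be the $\iota$-th coordinate line if $\iota$ is
complex, and its imaginary axis if $\iota$ is real. Put
$L_\Sigma=\bigoplus_{\iota\in\Sigma}L_\iota$. Then
$S:=\prod_vS_v=\bigcup_\Sigma L_\Sigma$. Since $L_\Sigma\cap F_\R=0$,
\begin{equation}\label{eq:transversal}
\dist(\nu,S)\geq\gamma\abs{\nu}\qquad(\nu\in F_\R).
\end{equation}
Let $K_\Sigma$ be the distribution carried by $L_\Sigma$ with density
$\mathrm{p.v.}\prod_{\iota\in\Sigma}(t^{(\iota)})^{-p_\iota^\circ}$ for Lebesgue
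measure. On $\C$, the derivative $\partial_{\bar t}(1/t)$ is $\pi$ times the
Dirac measure, and $\partial_{\bar t}(\sign(\re t)/t)$ is the density
$\mathrm{p.v.}\,1/t$ on $i\R$; the latter has no Dirac term, by parity. So for
any choice of embeddings $\iota_v\mid v$,
\begin{equation}\label{eq:dbar}
\prod_v\frac{\partial k_v}{\partial\overline{t^{(\iota_v)}}}=
\begin{cases}\pi^{d-b}\,\cD K_\Sigma&\text{if $(\iota_v)=\Sigma'$ for one of
our $\Sigma$},\\0&\text{otherwise}.\end{cases}
\end{equation}

Take a smooth radial function $\rho$ on $\C$ with integral $1$ and support in the
unit disc. For $\tau\in\R^d$ put
\[\rho_{v,\tau_v}(t)=\prod_{\iota\mid v}e^{-2\tau_v}\rho(e^{-\tau_v}t^{(\iota)}),
\qquad\rho_\tau=\prod_v\rho_{v,\tau_v},\qquad
\kappa_v(\cdot,\tau_v)=k_v*\rho_{v,\tau_v}.\]
By the mean value property, $\kappa_v(t,\tau_v)=k_v(t)$ when the polydisc of
radius $e^{\tau_v}$ about $t$ misses $S_v$. Moreover
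\begin{gather}
\kappa_v(\alpha t,\tau_v+\log\abs{\alpha})=k_v(\alpha)\kappa_v(t,\tau_v)
\qquad(\alpha\in F_v^\times),\label{eq:scale}\\
\frac{\partial\kappa_v}{\partial\tau_v}=-2\sum_{\iota\mid v}
\frac{\partial k_v}{\partial\overline{t^{(\iota)}}}*
\bigl(\overline{t^{(\iota)}}\rho_{v,\tau_v}\bigr).\label{eq:dtau}
\end{gather}
The second identity follows from $t\,\partial_t\rho=\bar t\,\partial_{\bar t}\rho$.

On $F_\C\times\R^d$ we now define the smooth $d$-form
\[\Xi=\bigwedge_{v=1}^d(\bar\partial+d_\tau)\kappa_v.\]
It is killed by $\bar\partial+d_\tau$, and it is invariant under
$(t,\tau)\mapsto(\varepsilon t,\tau+\Log\varepsilon)$ for $\varepsilon\in E$.
For bounded $\tau$, it is supported within bounded distance of $S$, and all
derivatives of its coefficients have polynomial growth.

\subsection{A chain of differential forms}
Let $\cA$ be the space of smooth functions on $F_\C$ each of whose derivatives is
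$O((1+\abs{t})^Ce^{-\gamma\dist(t,S)})$. By \eqref{eq:transversal}, the sum
\[\ev(\phi)=\sum_{\nu\in\Lambda}\varphi(\nu)\phi(\nu)\]
converges for $\phi\in\cA$. Fix $\Pi\in C_c^\infty(-1,1)$ with
$\sum_{l\in\Z}\Pi(\cdot+l)=1$. For $a\in A$, let $x\in(0,1)$ be congruent to
$\pair{z,a}$. Define a measure $H_a$ on $\C a$ by
\[(H_a*\phi)(t)=\int_\C g_a(u)\Pi(\re u)\,\phi(t+ua)\,d^2u,\qquad
g_a(u)=\frac{2i\,\ee(xu)}{1-\ee(u)},\]
where $d^2u$ is Lebesgue measure. It decays exponentially, so convolution with it
preserves $\cA$. Let $\bar\partial_a$ be the vector field
$\sum_\iota\overline{a^{(\iota)}}\,\partial/\partial\overline{t^{(\iota)}}$, and
let $\ctr_a$ denote contraction with it.

\begin{lem}\label{lem:Cauchy}
For $\phi\in\cA$, we have $\ev(H_a*\bar\partial_a\phi)=\ev(\phi)$.
\end{lem}
\begin{proof}
The function $f(u)=\sum_\nu\varphi(\nu)\phi(\nu+ua)$ is smooth, and it and its
derivatives have polynomial growth. We have $f(u+1)=\ee(-x)f(u)$, so $g_af$ is
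periodic. The left hand side is $\int_{\C/\Z}g_a\,\partial_{\bar u}f\,d^2u$.
The only pole of $g_a$ modulo $\Z$ has principal part $-1/(\pi u)$, and $g_a$
decays exponentially. By Stokes' theorem the integral is $f(0)$.
\end{proof}

For $a_1,\ldots,a_m\in A$ with $0\leq m\leq d$, define a smooth $(d-m)$-form on
$\R^d$ by
\[\theta(a_1,\ldots,a_m)=\ev\bigl(H_{a_1}*\cdots*H_{a_m}*
(\ctr_{a_m}\cdots\ctr_{a_1}\Xi)_0\bigr).\]
The subscript $0$ means that all terms containing some $d\bar t$ are discarded.
Since $\varphi$ is invariant under $E$, multiplying all $a_j$ by
$\varepsilon\in E$ translates this form by $\Log\varepsilon$. The
anticommutator of $\bar\partial+d_\tau$ and $\ctr_a$ is $\bar\partial_a$.
Hence Lemma \ref{lem:Cauchy} gives
\begin{equation}\label{eq:dtheta}
d\theta(a_1,\ldots,a_m)=\sum_{j=1}^m(-1)^{m-j}
\theta(a_1,\ldots,\check a_j,\ldots,a_m),
\end{equation}
where $\check a_j$ is omitted.

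\begin{lem}\label{lem:plus}
As $T\to+\infty$, each of these forms at $\tau+T\one$ is $O(e^{-lT})$ for every
$l$, uniformly for bounded $\tau$. Moreover
\[\int_{\R^d/\Log E}\theta(\emptyset)=(-1)^d\xi_\varpi(0).\]
\end{lem}
\begin{proof}
By \eqref{eq:scale}, a coefficient of the form is a fixed power of $e^T$ times
the integral, against $\prod_jg_{a_j}(u_j)\Pi(\re u_j)$, of
\[\sum_{\nu\in\Lambda}\varphi(\nu)\phi_u(e^{-T}\nu),\qquad
\phi_u(t)=\phi\Bigl(t+e^{-T}\sum_ju_ja_j\Bigr),\]
where $\phi$ is a coefficient of the contraction of $\Xi$ at $\tau$. Let
$T\geq0$. By \eqref{eq:transversal}, the restriction of $\phi_u$ to $F_\R$ is
supported in a ball of radius $O(1+\abs{u})$, and each derivative is bounded by a
polynomial in $\abs{u}$. Poisson summation turns the sum into $e^{nT}$ times a
sum, with bounded coefficients, of the values of the Fourier transform of
$\phi_u$ on $e^T(z+\frb)$. Since $0\notin z+\frb$, the first assertion follows.

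Put $h_v(\tau_v)=\kappa_v(1,\tau_v)$. This equals $1$ for $\tau_v<0$. By
\eqref{eq:scale} and $w>0$, it and its derivative are $O(e^{-\tau_v})$ at
$+\infty$. Also
\[\theta(\emptyset)=\sum_{\nu\in\Lambda}\varphi(\nu)k(\nu)
\prod_vh_v'\bigl(\tau_v-\log\abs{\nu^{(v)}}\bigr)\,
d\tau_1\wedge\cdots\wedge d\tau_d,\]
which vanishes near the negative end of the cylinder. Put $n_v=[F_v:\R]$.
For large $\re s$, unfolding gives
\[\int_{\R^d/\Log E}e^{-s\sum n_v\tau_v}\theta(\emptyset)
=\xi_\varpi(s)\prod_v\int_0^\infty h_v'(\tau_v)e^{-sn_v\tau_v}d\tau_v.\]
The left hand side is entire. The product is holomorphic for $\re s>-1/2$ and
equals $(-1)^d$ at $s=0$.
\end{proof}

For a fundamental cycle $\Psi$, put
\[B(T)=\sum_an_a\sum_{m=1}^d(-1)^{m-1}
\int_{[a_m,\ldots,a_d]+T\one}\theta(a_1,\ldots,a_m).\]

\begin{prop}\label{prop:Stokes}
We have $\xi_\varpi(0)=(-1)^{d-1}\lim_{T\to-\infty}B(T)$.
\end{prop}
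\begin{proof}
Let $\vartheta$ be the contraction of $\theta$ with $\one$. All simplices below
are translated by $T\one$. For a $d$-tuple $a$ and a $(d-1)$-tuple $a'$, put
\[Q_m(a)=\int_{[a_{m+1},\ldots,a_d]}\vartheta(a_1,\ldots,a_m),\qquad
R_m(a')=\int_{[a'_m,\ldots,a'_{d-1}]}\vartheta(a'_1,\ldots,a'_m),\]
with $Q_d=0$. Write $a[j]$ for $a$ without its $j$-th entry. By Cartan's
formula, Stokes' theorem and \eqref{eq:dtheta}, the derivative of the $m$-th
integral in $B(T)$ is
\[Q_{m-1}(a)+Q_m(a)+\sum_{j<m}(-1)^{m-j}R_{m-1}(a[j])
+\sum_{j>m}(-1)^{j-m}R_m(a[j]).\]
The alternating sum over $m$ is
$Q_0(a)+\sum_{m=1}^{d-1}\sum_{j=1}^d(-1)^{j-1}R_m(a[j])$. Each $R_m$ is invariant
under $E$, so the double sum cancels over the cycle $\Psi$. Thus
$B'(T)=\sum_an_aQ_0(a)$. Since $\Psi$ represents the fundamental class,
$\int_\R B'(T)\,dT$ is the integral of $\theta(\emptyset)$ over $\R^d/\Log E$.
Lemma \ref{lem:plus} evaluates this integral and shows that $B(+\infty)=0$.
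\end{proof}

\subsection{The proof of Theorem \ref{thm:general}}
For a tuple $a$ in $\Psi$, an index $1\leq m\leq d$ and a set $\Sigma$, put
\[U=U_{m,\Sigma}=H_{a_1}*\cdots*H_{a_m}*K_\Sigma.\]
Lemma \ref{lem:smooth} applies, with the subspaces $\C a_1,\ldots,\C a_m$ and
$L_\iota$ for $\iota\in\Sigma$. Only finitely many subspaces occur in the sets
$\cB$, and they are of the kind in Lemma \ref{lem:Liouville}. Take $q$ large
enough for all of them. Then $\varrho(\nu)\geq\gamma(1+\abs{\nu})^{-C}$ on
$\Lambda$. By \eqref{eq:transversal}, any bound of the shape \eqref{eq:bound}
is therefore summable over $\Lambda$.

We first find the limit of $B(T)$. By \eqref{eq:dbar} and \eqref{eq:dtau}, each
coefficient of $\theta(a_1,\ldots,a_m)$ is a linear combination, with constant
coefficients, of sums
\begin{equation}\label{eq:moll}
\sum_{\nu\in\Lambda}\varphi(\nu)\,\bigl(\cD U*(P\rho_\tau)\bigr)(\nu),
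\end{equation}
where $P$ is a monomial of degree $d-m$ in the $\overline{t^{(\iota)}}$.
Let $T\to-\infty$ with $\tau-T\one$ bounded. Then $P\rho_\tau$ is supported in a
ball of radius $C_1e^T$ and has $L^1$-norm $O(e^{(d-m)T})$.

If $C_1e^T\leq\varrho(\nu)/2$, the $\nu$-th term of \eqref{eq:moll} has a bound of
the shape \eqref{eq:bound}, by Lemma \ref{lem:smooth}. Otherwise
$e^{-T}\leq2C_1/\varrho(\nu)$. The function $\cD K_\Sigma*(P\rho_\tau)$ is
$O(e^{-CT}(1+\abs{t})^C)$ and is supported within bounded distance of
$L_\Sigma$. Convolving it with the $H_{a_j}$ again gives a bound of the shape
\eqref{eq:bound}. So dominated convergence applies. The sum \eqref{eq:moll}
tends to $0$ if $m<d$, and to $\sum_\nu\varphi(\nu)\cD U(\nu)$ if $m=d$.

For $m=d$ we have
$\ctr_{a_d}\cdots\ctr_{a_1}\Xi=\det(\bar\partial_{a_j}\kappa_v)_{v,j}$. Put
$\Delta=\det(a_j^{(\iota)})_{\iota\in\Sigma',\,j\leq d}$, which depends on $a$ and
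$\Sigma$. Expanding the rows and using \eqref{eq:dbar} and
Proposition \ref{prop:Stokes}, we obtain
\begin{equation}\label{eq:almost}
\xi_\varpi(0)=\pi^{d-b}\sum_an_a\sum_\Sigma\overline{\Delta}
\sum_{\nu\in\Lambda}\varphi(\nu)\,\cD U_{d,\Sigma}(\nu).
\end{equation}
Dependent tuples have $\Delta=0$. For the others, Jacobi's identity for
complementary minors gives $\Delta=\det_\Sigma(a)\Delta^*$, where $\Delta^*$ is
formed from $\uom^\Sigma$ as in \ref{subsec:M}. We may thus assume $\Delta\ne0$.

It remains to identify the inner sum. Insert the cutoffs of \eqref{eq:M} into
the $H_{a_j}$ and $K_\Sigma$, and call the resulting convolution $U_\lambda$.
The modified factors satisfy the hypotheses of the second part of
Lemma \ref{lem:smooth}; for $\mathrm{p.v.}\,1/t$ on $i\R$ this uses that the
cutoff is even. So the inner sum is the limit of the same sum for $U_\lambda$.

Change variables from $u_1,\ldots,u_d$ to the $\Sigma'$-coordinates of
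$t=\nu+\sum_{j\leq d}u_ja_j$. For any $\nu\in F_\R$, this gives
\[U_\lambda(\nu)=\frac{(2i)^d}{i^b\abs{\Delta}^2}\int
\prod_{j=1}^d\ee(x_ju_j)[1-\ee(u_j)]_\lambda^{-1}\Pi(\re u_j)
\prod_{\iota\in\Sigma}[t^{(\iota)}]_\lambda^{-p_\iota^\circ}
\prod_{v\in V_0}dt^{(v)},\]
the integral being over those $t$ which lie in $L_\Sigma$. Replace $\nu$ by
$\nu+\sum_{j=1}^nm_ja_j$, multiply by $\ee(\sum m_jx_j)$, and sum over
$m\in\Z^n$. The sums over $m_1,\ldots,m_d$ remove the factors $\Pi$, and the
others give the series in \eqref{eq:M}. The result is
\[\frac{(2i)^d\Delta^*}{i^b\abs{\Delta}^2}\,
\cM_{p(\Sigma),\lambda}\bigl(x,y(\nu),\uom^\Sigma\bigr).\]
For fixed $\lambda$ this identity may be differentiated term by term in $\nu$.
Apply $\cD$, use $\varphi(\nu+a_j)=\ee(x_j)\varphi(\nu)$, and let
$\lambda\to0$ on each coset of $M_a$ in $\Lambda$. This proves that the principal
values exist. Since $\overline{\Delta}\Delta^*/\abs{\Delta}^2=1/\det_\Sigma(a)$,
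the formulas \eqref{eq:almost} and \eqref{eq:smoothed} give the theorem. \qed

\subsection{The decomposition of $Y_V(\frC)$}
Let $\frf\ne O_F$, let $z+\frb$ represent $\frC$, and take all $p_\iota=1$.
Then $\cD=1$, and all $2^{r_2}$ choices of $\Sigma$ occur. For $\Psi$ and
$\varpi$ as in Theorem \ref{thm:general}, put
\[Y_\Sigma(\frC)=\frac1{(q-1)[E_\frf:E]}\sum_a
\frac{i^{r_2}n_a}{\vol(\frb)\det_\Sigma(a)}
\sum_{\nu\in\Lambda/M_a}\varphi(\nu)\,\cM\bigl(x,y(\nu),\uom^\Sigma\bigr).\]
Here $i^{r_2}/(\vol(\frb)\det_\Sigma(a))=\pm1/[\frb^*:M_a]$ is rational, as are
$x$ and $y(\nu)$, and $\varphi(\nu)$ is a root of unity.

\begin{thm}\label{thm:factorization}
Let $F$ be any number field, $\frf\ne O_F$, and $V$ any set of infinite places
containing the complex ones. Then $Y_V(\frC)=\sum_\Sigma Y_\Sigma(\frC)$ satisfies
\eqref{eq:Main1} and \eqref{eq:Main2}. It is independent of $\fra_0$, $z$, $E$,
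$\Psi$, $\varpi$ and the completions of the tuples to bases. It agrees with
\eqref{eq:YV} whenever the latter is defined.
\end{thm}
\begin{proof}
In this case $k(\nu)=\sign_{V^c}(\nu)/\abs{N\nu}$. Put
$\Gamma_V(s)=\Gamma_\R(s)^b\,\Gamma_\R(s+1)^{d-r}\,\Gamma_\C(s)^{r_2}$, with
$\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$ and $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$.
Hecke's functional equation reads
\[\Gamma_V(s)Z_V(s,z+\frb)
=\frac{(-i)^{d-r}}{[E_\frf:E]\vol(\frb)}\,\Gamma_V(1-s)\,\xi(-s).\]
We have $\Gamma_V(s)\sim(2/s)^r$ at $s=0$ and $\Gamma_V(1)=\pi^{b-d}$.
Theorem \ref{thm:general} and \eqref{eq:coset} now give \eqref{eq:Main1}.
The other assertions follow from it, by \eqref{eq:zetaV} and
Theorem \ref{thm:real}.
\end{proof}

\begin{cor}\label{cor:Hecke}
Let $\chi$ be a primitive algebraic Hecke character of $F$ and $l\in\Z$, with
$\chi N^{-l}\ne1,N^{-1}$. Then the leading coefficient of $L(s,\chi)$ at $s=l$ is
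a finite linear combination of the values $\cD\cM_{p(\Sigma)}$ of
Theorem \ref{thm:general}. The coefficients are algebraic multiples of a power
of $\pi$.
\end{cor}
\begin{proof}
Replacing $\chi$ by $\chi N^{-l}$, we take $l=0$. Let $\frf$ be the conductor,
and write $\chi((\nu))=\chi_\frf(\nu)k(\nu)$ with $k$ of the form \eqref{eq:k} and
$w\in\Z$. The functional equation replaces $\chi$ by $\chi^{-1}N^{-1}$ and $w$ by
$2-w$. When $w\leq0$, it expresses the leading coefficient through the value on
the other side. That value is nonzero, being taken on the edge or in the interior
of the half plane of absolute convergence. For $w=1$, the centre of the critical
strip, the statement is to be understood for the value $L(0,\chi)$ itself; the
theorem says nothing about derivatives at a central zero. So it suffices to
evaluate $L(0,\chi)$ for $w\geq1$.

Let $\frb^*$ run through representatives, prime to $\frf$, of the ideal classes.
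Then
\[L(s,\chi)=\frac1{[O_F^\times:E]}\sum_{\frb^*}
\frac{N(\frb^*)^s}{\chi(\frb^*)}
\sum_{\nu\in(\frb^*\setminus\{0\})/E}\chi_\frf(\nu)k(\nu)\abs{N\nu}^{-s}.\]
If $\frf\ne O_F$, the function $\chi_\frf$ has mean zero on $\frb^*/\frf\frb^*$.
It is therefore a linear combination of the characters $\ee(\pair{z,\cdot})$
with $z\in\frf^{-1}\frb\setminus\frb$, and Theorem \ref{thm:general} applies.
If $\frf=O_F$, choose a prime $\frp$ with $\chi(\frp)N(\frp)\ne1$ and work modulo
$\frp$, replacing $\chi_\frf$ by $N(\frp)1_{\frp\frb^*}-1$. This function has
mean zero, and $L(0,\chi)$ is multiplied by $\chi(\frp)N(\frp)-1$.
\end{proof}

\begin{rem}
The qualification made in this proof applies throughout, including the
Introduction: when the integer is the centre of the critical strip, we obtain
the value of the $L$-function, which is its leading coefficient only if it is
nonzero. This case does not occur for characters of finite order.
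\end{rem}

\end{document}
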